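\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\bD{\mathbf{D}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bF{\mathbf{F}}
\def\bN{\mathbf{N}}
\def\bT{\mathbf{T}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cI{\mathcal{I}}
\def\de{\mathrm{d}}
\def\eps{\varepsilon}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\diag{\operatorname{diag}}
\def\off{\operatorname{off}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
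\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Local law for two independent concentrated matrices]{The anisotropic local law for the sum of\\ two independent concentrated random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $H=A+B$, where $A$ and $B$ are independent $N\times N$ Hermitian matrices with bounded norm and nondegenerate variance. Each is an arbitrary function of a Gaussian vector that is $O(N^{-1/2})$-Lipschitz in the Frobenius norm. Within a summand, we assume no independence, no invariance and no decay of correlations. We prove the optimal anisotropic and averaged local laws
\[
 \big|x^*\big((H-z)^{-1}-M(z)\big)y\big|\prec\sqrt{\frac{\rho(z)}{N\eta}}+\frac1{N\eta},
 \qquad
 \frac1N\big|\Tr\big((H-z)^{-1}-M(z)\big)\big|\prec\frac1{N\eta},
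\]
on regular spectral domains and for $\eta=\Im z\ge N^{-1+\tau}$. Here $M$ is given by matrix-valued free convolution and $\rho=N^{-1}\Tr\Im M$. For sample covariance matrices, this replaces independence of all the samples by independence of two batches. For free addition, it replaces Haar invariance by concentration. The law can fail for each summand separately, so the rigidity of the spectrum is created by the addition.

The proof interpolates between $M$ and the resolvent through the conditional expectations of two macroscopic resolvents. A matrix maximum principle controls the interpolation and takes the place of a stability analysis. The necessary Ward estimate comes from a subharmonicity property of matrix-valued Lipschitz functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}

Let $x_1,\ldots,x_n\in\R^N$ be random vectors, with $n\asymp N$, and let
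\[
 H=\frac1N\sum_{i=1}^n x_ix_i^*=\frac1NXX^*,\qquad G(z)=(H-z)^{-1},\qquad z=E+i\eta .
\]
A \emph{local law} approximates $G(z)$ by a deterministic matrix for $\eta$ as small as $N^{-1+\tau}$. Its averaged form determines the number of eigenvalues in an interval up to an error $N^\eps$. Its \emph{anisotropic} form controls every bilinear form of $G(z)$ and shows that eigenvectors are delocalized in every direction.

The classical theory treats linear images of vectors with independent coordinates \cite{PY14,BEKYY14,KY17}. Fan, Ma, Paquette and Wang \cite{FMPW26} began to replace independence by concentration. Ma and Misiakiewicz \cite{MM26} then showed that, inside a column, concentration of quadratic forms is enough for the optimal anisotropic law. All these proofs remove one column at a time, so they need the $n$ columns to be independent. This excludes samples from a time series or a Markov chain, and features computed by a network that mixes the samples of a batch.

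Concentration of the whole matrix cannot replace all of this independence. There are matrices that concentrate as well as a Gaussian ensemble and yet have independent eigenvalues, which are far from rigid (Example~\ref{ex:one}). The least one can retain is a single independent splitting,
\begin{equation}\label{eq:sum}
 H=A+B,\qquad A\text{ and }B\text{ independent}.
\end{equation}
For covariance matrices this amounts to $X=[X_1,X_2]$ with two independent batches.

The model \eqref{eq:sum} is also the basic model of free probability. If $B$ is conjugated by a Haar matrix, the spectrum follows the free additive convolution \cite{Voi91}. Arguments based on concentration of the Haar measure reached the scales $(\log N)^{-1/2}$, $N^{-1/7}$ and $N^{-2/3}$ \cite{Kar12,Kar15,BES16}. To reach the optimal scale, Bao, Erd\H os and Schnelli \cite{BES17a,BES17b} split off one column of the Haar matrix, a step that requires exact invariance.

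Both theories thus lead to the same question: \emph{does the sum of two independent concentrated matrices obey the optimal local law, whatever the structure of each summand?}

\subsection{Main contributions}

We show that it does, when concentration is understood as being a Lipschitz function of a Gaussian vector. The precise statement is Theorem~\ref{thm:main}.

\begin{theorem}[Anisotropic local law (informal)]
Let $A$ and $B$ be independent Hermitian matrices with bounded norm and nondegenerate variance. Suppose that each is an $O(N^{-1/2})$-Lipschitz function of a Gaussian vector. Let $M(z)$ be the matrix Stieltjes transform of their free convolution over $\C^{N\times N}$, and let $\rho=N^{-1}\Tr\Im M$. Then, on a regular spectral domain and for deterministic unit vectors $x,y$,
\[
 |x^*(G-M)y|\prec\sqrt{\frac{\rho}{N\eta}}+\frac1{N\eta},\qquad
 \frac1N|\Tr(G-M)|\prec\frac1{N\eta}.
\]
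\end{theorem}

The scale and both error terms are those of the Gaussian ensembles. The Lipschitz maps need not be smooth, and the laws of $A$ and $B$ may be singular. If the expected resolvents of $A$ and $B$ are scalar, then $M$ is the Stieltjes transform of the ordinary free convolution of their mean spectral distributions, and the theorem applies in its bulk (Corollary~\ref{cor:scalar}). Eigenvalue counts are rigid, and eigenvectors are delocalized, also in the eigenbases of $A$ and $B$ (Corollary~\ref{cor:deloc}).

Section~\ref{sec:examples} discusses covariance matrices of two batches of dependent samples, nonlinear time series, and strongly log-concave ensembles with hard constraints. It also recovers the bulk local law of \cite{BES17a,BES17b} for Haar unitary conjugation, in anisotropic form.

\subsection{Technical contribution}

There is no column to remove and no cumulant expansion. Instead we start from the subordination matrices $\Omega_A,\Omega_B$. The resolvents $R_A=(A-\Omega_A)^{-1}$ and $R_B=(B-\Omega_B)^{-1}$ are bounded, both have mean $M$, and
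\[
 G^{-1}=R_A^{-1}+R_B^{-1}-M^{-1}.
\]
We reveal the two Gaussian vectors along Brownian motions, with separate times $s$ and $t$, and replace $R_A,R_B$ by their conditional expectations. This gives a two-parameter family $G_{s,t}$ that joins $M$ to $G$. It acts as a characteristic flow, but ends at the given matrix, so no Gaussian component has to be removed.

Two new ingredients control this family. The first is a maximum principle. The drift in $t$ is a linear statistic of $G_{s,t}$ whose coefficients depend only on $B$, so it can be estimated by moving in $s$. The same holds with the roles exchanged. Gr\"onwall's inequality would lose a power of $\eta$ in this loop. We place the error in a block matrix with $GG^*$ and $G^*G$ on the diagonal. The drift then becomes a completely positive map, and only a logarithm is lost.

The second ingredient is a Ward estimate for $G_{s,t}$. The damping in $G_{s,t}^{-1}$ is the conditional variance of what has not yet been revealed. For a scalar Lipschitz function, this variance can be negligible with probability of order one. We show that for a matrix with Lipschitz constant $O(N^{-1/2})$, it is negligible in only a small fraction of directions. The other summand then keeps approximate eigenvectors away from those directions.

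\subsection{Related work}

\emph{Covariance matrices.}
The closest results are \cite{FMPW26,MM26}; Remark~\ref{rem:compare} compares the hypotheses. For independent samples, concentration of measure was used at fixed spectral parameters in \cite{ElK09,LC18}.

\emph{Free addition.}
Beyond the bulk laws cited above, the Haar model is understood at regular edges \cite{BES20}, and its bulk statistics are universal \cite{CL19}. Its anisotropic deterministic equivalents are studied in \cite{CO26}. Our deterministic theory is the operator-valued subordination of Belinschi, Mai and Speicher \cite{BMS17}.

\emph{Dependent entries.}
The optimal local laws of \cite{AEK19,EKS19} assume decay of correlations or of cumulants. Comparisons with free models on coarser scales are known for general Gaussian matrices \cite{BBvH23}, sums of many small independent matrices \cite{BvH24}, and nonlinear fields with short memory \cite{BDM26}.

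\emph{Methods.}
Characteristic flows originate in \cite{Pas72}; see \cite{vSW19,CES24,MM26} for their use in local laws. Following a Lipschitz function along Brownian motion is a classical proof of Gaussian concentration \cite{CIS76}. Lemma~\ref{lem:frozen} is in the spirit of the subharmonicity of powers of a gradient due to Stein and Weiss \cite{SW60}. It also uses the smallness of crossing pairings, the mechanism behind \cite{BBvH23}. The matrix martingale bound in Lemma~\ref{lem:noise} is the exponential trace method \cite{Tro11}. The last step of Section~\ref{sec:proof} follows \cite{MM26}.

\subsection{Organization}

Section~\ref{sec:main} contains the results and examples. Section~\ref{sec:prelim} constructs the interpolation. Section~\ref{sec:ward} proves the Ward estimate, and Section~\ref{sec:max} the maximum principle. Section~\ref{sec:proof} completes the proof.

\section{Model and main results}\label{sec:main}

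\subsection{Notation and stochastic domination}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\tr=N^{-1}\Tr$. For a square matrix, $\Re X=(X+X^*)/2$ and $\Im X=(X-X^*)/2i$. Scalars are identified with multiples of the identity, and matrix inequalities refer to the semidefinite order. Constants $c,C>0$ depend only on the constant $K\ge1$ below, unless another dependence is indicated. Throughout, $N$ is large.

\begin{defi}
An event has \emph{overwhelming probability} if, for every $D>0$, it fails with probability at most $C_DN^{-D}$. We write $\xi\prec\zeta$ if, for every $\eps>0$, the event $|\xi|\le N^\eps\zeta$ has overwhelming probability. The constants are uniform in all parameters.
\end{defi}

\subsection{Assumptions}

Let $A,B$ be Hermitian (possibly real) $N\times N$ matrices, and set $H=A+B$ and $G(z)=(H-z)^{-1}$.

\begin{assumption}[Basic assumptions]\label{ass:basic}
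Almost surely $\|A\|,\|B\|\le K$. Moreover, $\E(A-\E A)^2\ge K^{-1}$ and $\E(B-\E B)^2\ge K^{-1}$.
\end{assumption}

\begin{assumption}[Independence and concentration]\label{ass:lip}
We have $A=\Phi_A(g)$ and $B=\Phi_B(g')$, where $g,g'$ are independent standard Gaussian vectors in $\R^d$. Both maps satisfy
\[
 \|\Phi(g_1)-\Phi(g_2)\|_F\le KN^{-1/2}\|g_1-g_2\|.
\]
The dimension $d$ is arbitrary.
\end{assumption}

\subsection{The free convolution}

By \cite{BMS17}, there are analytic functions $\Omega_A,\Omega_B:\C^+\to\C^{N\times N}$ with $\Im\Omega_A(z),\Im\Omega_B(z)\ge\Im z$ such that
\begin{equation}\label{eq:sub}
 M:=\E(A-\Omega_A)^{-1}=\E(B-\Omega_B)^{-1},\qquad \Omega_A+\Omega_B=z-M^{-1}.
\end{equation}
For each $z$, this is the only solution with positive definite imaginary parts. The matrix $M(z)$ is the $\C^{N\times N}$-valued Stieltjes transform of the sum of copies of $A$ and $B$ that are free with amalgamation over $\C^{N\times N}$. In particular, $\tr M$ is the Stieltjes transform of a probability measure $\mu$. For $z=E+i\eta$, put
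\[
 R_A=(A-\Omega_A)^{-1},\quad R_B=(B-\Omega_B)^{-1},\quad
 \rho=\tr\Im M,\quad \Psi=\sqrt{\frac\rho{N\eta}}+\frac1{N\eta}.
\]

\begin{defi}\label{def:regular}
Fix $\tau>0$. A set $\bD\subset\{z:N^{-1+\tau}\le\eta\le1\}$ is a \emph{regular spectral domain} if the following hold at every $z\in\bD$.
\begin{enumerate}[label=(\alph*)]
\item (Vertically closed) The segment from $z$ to $E+i$ lies in $\bD$.
\item (Boundedness) $|z|,\|\Omega_A\|,\|\Omega_B\|\le K$.
\item (Imaginary parts) $\Im\Omega_A$ and $\Im\Omega_B$ lie between $K^{-1}\rho$ and $K\rho$.
\item (Separation) There are deterministic $\zeta_A,\zeta_B\in\C$ of modulus one such that, almost surely, $\Re[\zeta_A(\Omega_A-A)]\ge K^{-1}$ and $\Re[\zeta_B(\Omega_B-B)]\ge K^{-1}$.
\end{enumerate}
\end{defi}

The main case is the bulk, where (b) holds and $\Im\Omega_A,\Im\Omega_B\ge c$. Then $\rho\asymp1$, and (c) and (d) hold with $\zeta_A=\zeta_B=-i$ after enlarging $K$. The definition also allows an extreme edge at which the subordination functions stay away from the spectra of the summands, as they do in \cite{BES20}. We impose no stability condition on \eqref{eq:sub}.

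\subsection{Main theorem}

\begin{theorem}[Anisotropic local law]\label{thm:main}
Suppose Assumptions~\ref{ass:basic} and~\ref{ass:lip} hold, and let $\bD$ be a regular spectral domain. Let $x,y\in\C^N$ be unit vectors and $J\in\C^{N\times N}$ a matrix with $\|J\|\le1$. They may be arbitrary measurable functions of $A$. Then, uniformly in $z\in\bD$,
\begin{equation}\label{eq:mainA}
 |x^*(G-R_A)y|\prec\Psi,\qquad |\tr J(G-R_A)|\prec\frac1{N\eta}.
\end{equation}
The same holds with $B$ in place of $A$. If $x,y,J$ are deterministic, then
\begin{equation}\label{eq:mainM}
 |x^*(G-M)y|\prec\Psi,\qquad |\tr J(G-M)|\prec\frac1{N\eta}.
\end{equation}
\end{theorem}

\begin{remark}[Relation to \cite{MM26}]\label{rem:compare}
Neither theorem contains the other. The column hypothesis of \cite{MM26} is weaker than a Lipschitz representation and admits discrete laws. Theorem~\ref{thm:main} needs only two independent pieces, which need not have covariance form, and its limit need not be of Marchenko--Pastur type.
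\end{remark}

\begin{coro}[Delocalization and rigidity]\label{cor:deloc}
Suppose Assumptions~\ref{ass:basic} and~\ref{ass:lip} hold. Let $\cI$ be an interval such that $\{E\in\cI,\ N^{-1+\tau}\le\eta\le1\}$ is regular for every $\tau\in(0,1)$. Let $\xi_k$ and $u_k$ be the eigenvalues and unit eigenvectors of $H$.
\begin{enumerate}[label=(\alph*)]
\item If the unit vector $x$ depends only on $A$, or only on $B$, then $\max_{\xi_k\in\cI}|u_k^*x|\prec N^{-1/2}$.
\item For intervals $\cI'\subset\cI$ at a fixed positive distance from the endpoints of $\cI$,
\[
 \big|\#\{k:\xi_k\in\cI'\}-N\mu(\cI')\big|\prec1 .
\]
\end{enumerate}
\end{coro}

\begin{proof}
Let $\eta_0=N^{-1+\tau}$. The functions $G$ and $M$ are $N^2$-Lipschitz on the domain, and $\|R_A\|,\|R_B\|\le K$. A union bound over a grid therefore gives $|x^*Gx|\prec1$ and $|\tr(G-M)|\prec(N\eta)^{-1}$ at all its points simultaneously. For (a), use $|u_k^*x|^2\le\eta_0\Im x^*G(\xi_k+i\eta_0)x$. For (b), smooth the indicator of $\cI'$ on scale $\eta_0$. The Helffer--Sj\"ostrand formula and the averaged bound give an error $O_\prec(N\eta_0)$ for the smoothed count, as in \cite[Section~8]{BGK16}. The smoothing costs $O_\prec(N\eta_0)$ because $\tr\Im G\prec1$ and $\rho\le K$. Finally, $\tau$ is arbitrary.
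\end{proof}

Call $A$ \emph{isotropic} if $\E(A-\omega)^{-1}$ is scalar for all $\omega\in\C^+$. Invariance in law under conjugation by signed permutations suffices. Let $\mu_A$ denote the mean empirical spectral distribution of $A$.

\begin{coro}[Isotropic summands]\label{cor:scalar}
Suppose Assumptions~\ref{ass:basic} and~\ref{ass:lip} hold and $A,B$ are isotropic. Let $m$ be the Stieltjes transform of $\mu_A\boxplus\mu_B$. Assume $K^{-1}\le\Im m\le|m|\le K$ for $E$ in an interval $\cI$ and $0<\eta\le1$. Then, for $E\in\cI$, $N^{-1+\tau}\le\eta\le1$, and deterministic unit vectors $x,y$,
\[
 |x^*Gy-m\,x^*y|\prec\frac1{\sqrt{N\eta}},\qquad|\tr G-m|\prec\frac1{N\eta}.
\]
Corollary~\ref{cor:deloc} holds with $\mu=\mu_A\boxplus\mu_B$.
\end{coro}

\begin{proof}
The scalar subordination functions $\omega_A,\omega_B$ solve \eqref{eq:sub} with $M=m$. Since $|m|\ge K^{-1}$, the numbers $\omega_A,\omega_B$ and $z$ are bounded. Also $\Im\omega_A+\Im\omega_B=\eta+\Im m/|m|^2\ge c$. Let $\xi$ have law $\mu_B$, and put $r=(\xi-\omega_B)^{-1}$. By Assumption~\ref{ass:basic}, $\Var\xi\ge K^{-1}$, so $\Var r\ge c$. Hence
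\[
 \Im\omega_A-\eta=\frac{\Im m}{|m|^2}-\Im\omega_B=\frac{\Var r}{|m|^2}\Im\omega_B\ge c\Im\omega_B .
\]
The symmetric bound holds too, so $\Im\omega_A,\Im\omega_B\ge c$. The domain is therefore regular.
\end{proof}

Suppose $\mu_A$ and $\mu_B$ converge weakly, neither limit is a point mass, and one limit is supported on more than two points. Then the hypothesis on $m$ holds on every compact interval in the regular bulk of the limiting free convolution \cite[Remark~2.2]{BES17a}.

\subsection{Discussion and examples}\label{sec:examples}

The norm bound in Assumption~\ref{ass:basic} can be arranged by truncation. Let $X$ be a matrix with dimensions of order $N$ that is an $O(1)$-Lipschitz function of a Gaussian vector, with $\|\E X\|=O(\sqrt N)$. A net argument gives $\|X\|\le C\sqrt N$ with probability at least $1-e^{-N}$. The Frobenius projection onto this convex set is $1$-Lipschitz and respects orthogonal symmetries. Below we replace matrices by these projections. In each example, the nondegeneracy of the variance and the regularity of the domain remain hypotheses. For isotropic summands they concern only $\mu_A$ and $\mu_B$.

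\begin{example}[Two batches of dependent samples]\label{ex:batch}
Let $X=[X_1,X_2]$, where $X_1,X_2$ are independent matrices of the kind just described. Then $N^{-1}XX^*=N^{-1}X_1X_1^*+N^{-1}X_2X_2^*$ satisfies Assumption~\ref{ass:lip}. The samples within a batch may depend on each other in any Lipschitz way. For instance, a batch may be obtained from a Gaussian matrix by a fixed number of layers $X\mapsto\sigma(TXT')$, followed by centering. Here $T,T'$ have bounded norm, $T'$ mixes the samples, and $\sigma$ is a Lipschitz function applied entrywise.
\end{example}

\begin{example}[Nonlinear time series]
Let $x_0=0$ and $x_k=F(x_{k-1},g_k)\in\R^N$ for $1\le k\le2n$, where $n\asymp N$ and the $g_k$ are independent standard Gaussian vectors. Assume that, for a fixed $q<1$,
\[
 \|F(x,g)-F(x',g')\|\le q\|x-x'\|+K\|g-g'\|.
\]
Assume also that the transition kernel commutes with signed permutations. The data matrix is then centered and $K/(1-q)$-Lipschitz in the noise. Restart the chain from $0$ at time $n$, keeping the same noise. This changes $x_{n+k}$ by at most $q^k\|x_n\|$. With overwhelming probability, the sample covariance matrix therefore equals $A+B$, for independent isotropic copies $A$ and $B$, up to a matrix of rank $O(\log N)$ and a matrix of norm at most $N^{-10}$. By interlacing, the averaged law of Corollary~\ref{cor:scalar} holds for the chain, with limit $\mu_A\boxplus\mu_A$.
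\end{example}

\begin{example}[Strongly log-concave ensembles]
Let $A$ have density $e^{-NV}$ on a linear space of Hermitian matrices, where $V-c\|\cdot\|_F^2$ is convex and may take the value $+\infty$. Suppose $\|\E A\|=O(1)$. Caffarelli's theorem \cite{Caf00} gives the representation in Assumption~\ref{ass:lip}. No upper bound on the Hessian is needed, so Gaussian ensembles conditioned on convex sets are included. One may also replace $A$ by $f(A)$ for any Lipschitz $f:\R\to\R$.
\end{example}

\begin{example}[Haar conjugation]\label{ex:haar}
Write a Haar unitary as $U=e^{iY}$ with $\|Y\|<\pi$, and let $\phi_j$ be the eigenvalues of $Y$. The density of $Y$ is proportional to
\[
 \prod_{j<k}\Big(\frac{\sin((\phi_j-\phi_k)/2)}{(\phi_j-\phi_k)/2}\Big)^2 .
\]
The function $-\log(\sin x/x)-x^2/6$ is convex on $(-\pi,\pi)$. Symmetric convex functions of the eigenvalues are convex functions of the matrix \cite{Dav57}. So the density is $\exp(-N\Tr Y_0^2/12)$ times a log-concave function, where $Y_0$ is the traceless part of $Y$. By the theorems of Pr\'ekopa and Caffarelli, $Y_0$ is an $O(N^{-1/2})$-Lipschitz function of a Gaussian vector. So is $UDU^*=e^{iY_0}De^{-iY_0}$ for bounded Hermitian $D$. Apply \eqref{eq:mainA} to $U_1D_1U_1^*+U_2D_2U_2^*$ with the test vectors $U_1x,U_1y$; the proof allows tests that depend on the Gaussian vector underlying $A$. This gives the anisotropic law for $D_1+UD_2U^*$.
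\end{example}

\begin{example}[One summand is not enough]\label{ex:one}
Let $A=U\diag(k/N+N^{-1/2}\sin g_k)U^*$, with $U$ Haar and $g_k$ independent standard Gaussians. This matrix satisfies the conditions imposed on each summand. Its eigenvalues are independent, and at $z=\frac12+iN^{-3/4}$ the standard deviation of $\tr(A-z)^{-1}$ is of order $(N\eta)^{-1/2}$. So the averaged law fails for $A$, whatever the deterministic centering. By Corollary~\ref{cor:scalar}, it holds for the sum of two independent copies.
\end{example}

\medskip
\noindent\emph{Open problems.}
First, we do not prove universality of local statistics. That would need an irreducibility condition, because our assumptions allow $A$ and $B$ to share a block structure. Second, it is natural to ask whether a logarithmic Sobolev inequality can replace Assumption~\ref{ass:lip}. We use the Lipschitz representation because it survives conditioning. Third, one would like to treat polynomials in $A$ and $B$, whose linearizations need not satisfy our nondegeneracy conditions.

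\section{Notation and preliminaries}\label{sec:prelim}

From now on, Assumptions~\ref{ass:basic} and~\ref{ass:lip} hold and $z\in\bD$ is fixed. Definition~\ref{def:regular} gives $\|R_A\|,\|R_B\|\le K$ and $K^{-1}\eta\le\rho\le K$. We set $h=N^{-100}$ and call the multiples of $h$ in $[0,1]$ \emph{grid points}.

\subsection{Diffuse families}

A finite family $(k_\alpha)$ of $N\times N$ matrices is \emph{$L$-diffuse} if $\|\sum_\alpha c_\alpha k_\alpha\|_F\le LN^{-1/2}\|c\|$ for all complex vectors $c$. By duality, this is equivalent to
\begin{equation}\label{eq:dual}
 \sum_\alpha|\Tr k_\alpha X|^2\le L^2N^{-1}\|X\|_F^2\qquad\text{for all }X .
\end{equation}
For a Hermitian family it suffices to test real $c$. Thus the partial derivatives of $\Phi_A$ and $\Phi_B$ are $K$-diffuse almost everywhere. The property is preserved by adjoints and by averaging. Multiplying the family on either side by a fixed matrix multiplies $L$ by at most its norm.

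\begin{lemma}\label{lem:diffuse}
Let $(k_\beta)$, $(k_\beta')$ and $(b_\alpha)$ be $L$-diffuse.
\begin{enumerate}[label=(\alph*)]
\item If $Y\ge0$, then $\|\sum_\beta k_\beta Yk_\beta^*\|\le L^2\tr Y$.
\item If $F_\alpha=\sum_\beta k_\beta Yb_\alpha Zk_\beta'$, then $\|\sum_\alpha F_\alpha F_\alpha^*\|\le L^6N^{-2}\|Z\|^2\tr YY^*$.
\item For vectors $c_\beta\in\C^N$, we have $|\sum_{\alpha,\beta}(k_\alpha c_\beta)^*(k_\beta c_\alpha)|\le L^2N^{-1}\sum_\beta\|c_\beta\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), diagonalize $Y$ and apply \eqref{eq:dual} to matrices of rank one.

For (b), let $u$ be a unit vector and $(e_j)$ the standard basis. Using the hypothesis on $b$, $k'$ and $k$, in this order,
\begin{align*}
 \sum_{\alpha,j}|u^*F_\alpha e_j|^2
 &\le\frac{L^2}N\sum_j\Big\|\sum_\beta Zk_\beta'e_ju^*k_\beta Y\Big\|_F^2
 =\frac{L^2}N\sum_i\Big\|Z\sum_\beta(u^*k_\beta Ye_i)k_\beta'\Big\|_F^2\\
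 &\le\frac{L^4}{N^2}\|Z\|^2\sum_{i,\beta}|u^*k_\beta Ye_i|^2
 \le\frac{L^6}{N^3}\|Z\|^2\|Y\|_F^2 .
\end{align*}

For (c), put $T_{ijl}=\sum_\alpha\overline{(c_\alpha)_l}\,(k_\alpha)_{ij}$. The sum equals $\sum_{i,j,l}\overline{T_{ijl}}\,T_{ilj}$. Its modulus is at most $\sum|T_{ijl}|^2=\sum_l\|\sum_\alpha\overline{(c_\alpha)_l}\,k_\alpha\|_F^2$, and the claim follows.
\end{proof}

\subsection{The two-parameter interpolation}

Let $W,W'$ be independent Brownian motions in $\R^d$, and realize $A=\Phi_A(W_1)$ and $B=\Phi_B(W_1')$. The time $s$ always refers to $W$, and the time $t$ to $W'$. Let $\E_s$ and $\E_t$ be the corresponding conditional expectations. Write $\Var_sA=\E_s(A-\E_sA)^2$, and similarly $\Var_tB$. For $s,t\in[0,1]$, define
\[
 P_s=\E_sR_A,\qquad Q_t=\E_tR_B,\qquad
 \Lambda_{s,t}=P_s^{-1}+Q_t^{-1}-M^{-1},\qquad G_{s,t}=\Lambda_{s,t}^{-1}.
\]
The next lemma shows that the inverses exist. By \eqref{eq:sub},
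\begin{equation}\label{eq:boundary}
 G_{s,0}=P_s,\qquad G_{0,t}=Q_t,\qquad G_{1,1}=(A+B-z)^{-1}.
\end{equation}
The effective spectral scale at $(s,t)$ will be
\[
 \eta_{s,t}=\eta+\rho\,(2-s-t)\le C\rho .
\]
We often omit the indices $s,t$ on matrices.

\begin{lemma}[Basic estimates]\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The matrices $P_s^{\pm1}$, $Q_t^{\pm1}$ and $\Lambda_{s,t}$ have norm at most $C$, and $0\le\Im P_s\le K^3\rho$.
\item We have $-\Im\Lambda_{s,t}\ge\eta+c\rho\,(\Var_sA+\Var_tB)$. In particular, $\|G_{s,t}\|\le\eta^{-1}$.
\item With overwhelming probability, $P_s$, $Q_t$, $\Lambda_{s,t}$ and $G_{s,t}$ change by at most $N^{-40}$ in norm whenever $s$ and $t$ change by at most $2h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Definition~\ref{def:regular}(d) gives $\Re(-\bar\zeta_AR_A)=R_A^*\Re[\zeta_A(\Omega_A-A)]R_A\ge c$. This inequality passes to $P_s$, so $\|P_s^{-1}\|\le C$. Also $\Im R_A=R_A^*(\Im\Omega_A)R_A$ lies between $0$ and $K^3\rho$. The same applies to $B$, which proves (a).

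For (b), write $R=R_B$ and $Q=Q_t$. Then
\[
 \Im Q=Q^*(\Im\Omega_B)Q+\E_t\big[(R-Q)^*(\Im\Omega_B)(R-Q)\big].
\]
With $\widetilde B=Q^{-1}+\Omega_B$, we have $(R-Q)Q^{-1}=R(\widetilde B-B)$. Since $-\Im Q^{-1}=(Q^{-1})^*(\Im Q)Q^{-1}$,
\[
 -\Im Q^{-1}-\Im\Omega_B=\E_t\big[(B-\widetilde B)^*R^*(\Im\Omega_B)R(B-\widetilde B)\big]\ge c\rho\Var_tB .
\]
Here we used $R^*(\Im\Omega_B)R\ge c\rho$ and the fact that $\widetilde B$ is known at time $t$. Add the analogous bound for $A$, and use $\Im M^{-1}=\eta-\Im\Omega_A-\Im\Omega_B$.

For (c), note that $\de Q_t=\sum_\alpha q_\alpha\,\de W'_\alpha$, where
\begin{equation}\label{eq:q}
 q_\alpha=-\E_t[R_B(\partial_\alpha\Phi_B)R_B]
\end{equation}
is a $C$-diffuse family. Each entry of $Q_t$ is therefore a martingale whose quadratic variation has rate at most $C/N$. With overwhelming probability, it oscillates by at most $N^{-49}$ on every grid interval. The same holds for $P_s$. Now use (a) and $\|G_{s,t}\|\le N$.
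\end{proof}

\begin{lemma}[Evolution]\label{lem:ito}
There is a $C$-diffuse family $(b_\alpha(t))$, adapted to $W'$ and independent of $W$, such that for each fixed $s$,
\begin{equation}\label{eq:ito}
 \de_tG=-\sum_\alpha Gb_\alpha G\,\de W_\alpha'+G\Theta G\,\de t,\qquad
 \Theta=\Theta_{s,t}=\sum_\alpha b_\alpha(G_{s,t}-Q_t)b_\alpha .
\end{equation}
The symmetric statement holds for the evolution in $s$, with a family $(a_\alpha(s))$ adapted to $W$.
\end{lemma}

\begin{proof}
Set $b_\alpha=-Q_t^{-1}q_\alpha Q_t^{-1}$, with $q_\alpha$ as in \eqref{eq:q}. It\^o's formula for the inverse gives
\[
 \de_t\Lambda=\de Q_t^{-1}=\sum_\alpha b_\alpha\,\de W'_\alpha+\sum_\alpha b_\alpha Q_tb_\alpha\,\de t .
\]
Apply the same formula to $G=\Lambda^{-1}$.
\end{proof}

Whenever we move in $t$, we condition on the entire path of $W$, and conversely.

\section{The Ward estimate}\label{sec:ward}

On average, $\Var_tB$ is of order $1-t$. We first show that it has this order in all but a small fraction of directions.

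\begin{lemma}[Few degenerate directions]\label{lem:frozen}
For every $\delta\in(0,1)$, there is $\theta=\theta(\delta,K)>0$ with the following property. For each $t\in[0,1-N^{-1}]$, with overwhelming probability, $\Var_tB$ has at most $\delta N$ eigenvalues below $\theta(1-t)/2$.
\end{lemma}

\begin{proof}
For $r<1$, let $\Phi_r(x)=\E\Phi_B(x+\sqrt{1-r}\,g)$, and define the Hermitian matrices
\[
 Y_\alpha=\partial_\alpha\Phi_r(W_r'),\qquad X_{\alpha\beta}=\partial_\alpha\partial_\beta\Phi_r(W_r'),\qquad U_r=\sum_\alpha Y_\alpha^2 .
\]
The family $(Y_\alpha)$ is $K$-diffuse, so $0\le U_r\le K^2$. Since $\de Y_\alpha=\sum_\beta X_{\alpha\beta}\,\de W_\beta'$, the process $U_r$ is a matrix submartingale with drift $\sum_{\alpha,\beta}X_{\alpha\beta}^2$. Moreover, $\Var_tB=\int_t^1\E_tU_r\,\de r$.

Fix a small $p\in(0,1/2)$, and define $\theta$ by $(2\theta)^p=1/2$. Put
\[
 r(t)=t+\frac p2(1-t),\qquad S_t=\theta+\E_tU_{r(t)} .
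\]
The submartingale property gives $\Var_tB\ge\frac12(1-t)(S_t-\theta)$. So it suffices to show that $S_t$ has at most $\delta N$ eigenvalues below $2\theta$. We do this by proving that $\Tr S_t^p$ is a submartingale, although $u\mapsto u^p$ is concave.

From now on, $Y_\alpha$ and $X_{\alpha\beta}$ are evaluated at time $r(t)$. Then
\[
 \de S_t=\Big(1-\frac p2\Big)\Xi\,\de t+\sum_\beta(Z_\beta+Z_\beta^*)\,\de W_\beta',\qquad
 \Xi=\E_t\sum_{\alpha,\beta}X_{\alpha\beta}^2,\qquad Z_\beta=\E_t\sum_\alpha Y_\alpha X_{\alpha\beta}.
\]

\smallskip
\noindent\textbf{Step 1: a gain of one half.}
We claim that
\begin{equation}\label{eq:half}
 \sum_\beta Z_\beta^*S_t^{-1}Z_\beta\le\frac{1+\nu}2\,\Xi,\qquad\nu=\frac{K^2}{N\theta}.
\end{equation}
Fix a vector $e$. Put $c_\beta=S_t^{-1}Z_\beta e$ and $q=\sum_\beta c_\beta^*S_tc_\beta$. Because $X_{\alpha\beta}=X_{\beta\alpha}$,
\[
 q=\sum_\beta c_\beta^*Z_\beta e=\E_t\sum_{\alpha,\beta}\tfrac12(Y_\alpha c_\beta+Y_\beta c_\alpha)^*X_{\alpha\beta}e .
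\]
By Lemma~\ref{lem:diffuse}(c) and $S_t\ge\theta$,
\[
 \E_t\sum_{\alpha,\beta}\big\|\tfrac12(Y_\alpha c_\beta+Y_\beta c_\alpha)\big\|^2
 \le\frac12\sum_\beta c_\beta^*(S_t-\theta)c_\beta+\frac{K^2}{2N}\sum_\beta\|c_\beta\|^2\le\frac{1+\nu}2\,q .
\]
Cauchy--Schwarz gives $q^2\le\frac12(1+\nu)q\cdot e^*\Xi e$, which proves \eqref{eq:half}.

\smallskip
\noindent\textbf{Step 2: the drift.}
Work in an eigenbasis of $S_t$, with eigenvalues $u_i$. The drift of $\Tr S_t^p$ is
\begin{equation}\label{eq:drift}
 p\Big(1-\frac p2\Big)\Tr S_t^{p-1}\Xi-\frac p2\sum_{\beta,i,j}\frac{u_j^{p-1}-u_i^{p-1}}{u_i-u_j}\,\big|(Z_\beta+Z_\beta^*)_{ij}\big|^2 ,
\end{equation}
where the quotient is extended by continuity to $u_i=u_j$. By Cauchy--Schwarz,
\[
 \big|(Z_\beta+Z_\beta^*)_{ij}\big|^2\le u_iu_j(u_i^{-p}+u_j^{-p})
 \Big(\frac{u_j^{p-1}}{u_i}|(Z_\beta)_{ij}|^2+\frac{u_i^{p-1}}{u_j}|(Z_\beta)_{ji}|^2\Big).
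\]
Writing $u_i/u_j=e^{2x}$, we have
\[
 \frac{u_j^{p-1}-u_i^{p-1}}{u_i-u_j}\,u_iu_j(u_i^{-p}+u_j^{-p})=1+\frac{\sinh((1-2p)x)}{\sinh x}\le2(1-p).
\]
Hence the term subtracted in \eqref{eq:drift} is at most
\[
 2p(1-p)\sum_\beta\Tr S_t^{p-1}Z_\beta^*S_t^{-1}Z_\beta\le p(1-p)(1+\nu)\Tr S_t^{p-1}\Xi ,
\]
by \eqref{eq:half}. For large $N$ we have $\nu\le p/2$, so the drift is nonnegative. All coefficients are bounded on compact subintervals of $[0,1)$. Therefore $\E\tr S_t^p\ge\tr S_0^p$.

\smallskip
\noindent\textbf{Step 3: the initial value.}
For a unit vector $e$, let $v_k$ be the squared $L^2$ norm of the $k$-th Hermite component of $Be$. Then $\sum_{k\ge1}v_k\ge K^{-1}$ and $\sum_kkv_k\le K^2$. Jensen's inequality gives
\[
 e^*\E U_{p/2}\,e=\sum_{k\ge1}k(p/2)^{k-1}v_k\ge\sum_{k\ge1}(p/2)^kv_k\ge K^{-1}(p/2)^{K^3}.
\]
Thus $\E\tr S_t^p\ge m_-:=(K^{-1}(p/2)^{K^3})^p$. On the other hand, $S_t^p\le m_+:=(K^2+1)^p$. Both $m_-$ and $m_+$ tend to $1$ as $p\to0$. Choose $p$ so that $m_+-m_-\le\delta/4$.

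\smallskip
\noindent\textbf{Step 4: concentration.}
For a unit vector $v\in\R^d$, Gaussian integration by parts gives
\[
 \partial_\alpha\partial_v\Phi_r(x)=(1-r)^{-1/2}\,\E\big[g_\alpha\,\partial_v\Phi_B(x+\sqrt{1-r}\,g)\big].
\]
By Bessel's inequality, $\sum_\alpha\|\partial_vY_\alpha\|_F^2\le K^2/(N(1-r))$. Regard $\Tr S_t^p$ as a function of $W_t'$. Since $1-r(t)\ge1/(2N)$,
\[
 |\partial_v\Tr S_t^p|\le2\theta^{p-1}\,\E_t\Big[\Big(\sum_\alpha\|Y_\alpha\|_F^2\Big)^{1/2}\Big(\sum_\alpha\|\partial_vY_\alpha\|_F^2\Big)^{1/2}\Big]\le C_\delta\sqrt N .
\]
By Gaussian concentration, $\tr S_t^p\ge m_--\delta/4$ with probability at least $1-e^{-c_\delta N}$. If a fraction $\varphi$ of the eigenvalues of $S_t$ lies below $2\theta$, then $\tr S_t^p\le\varphi/2+(1-\varphi)m_+\le m_+-\varphi/2$. Hence $\varphi\le\delta$.
\end{proof}

The remaining directions are handled by the other summand.

\begin{proposition}[Ward estimate]\label{prop:ward}
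With overwhelming probability, for all $s,t\in[0,1]$ and all $x\in\C^N$,
\begin{equation}\label{eq:ward}
 \|G_{s,t}x\|^2+\|G_{s,t}^*x\|^2\le C\,\frac{x^*(\Im G_{s,t})x+\rho\|x\|^2}{\eta_{s,t}},\qquad\|G_{s,t}\|\le\frac C{\eta_{s,t}} .
\end{equation}
\end{proposition}

\begin{proof}
We show that
\begin{equation}\label{eq:obs}
 -\Im\Lambda+\eta_{s,t}\Lambda^*\Lambda\ge c\,\eta_{s,t},\qquad -\Im\Lambda+\eta_{s,t}\Lambda\Lambda^*\ge c\,\eta_{s,t}.
\end{equation}
Since $\Im G=-G^*(\Im\Lambda)G=-G(\Im\Lambda)G^*$, these imply $G^*G+GG^*\le C(\eta_{s,t}^{-1}\Im G+1)$. Together with $\eta_{s,t}\le C\rho\le C$, this gives \eqref{eq:ward}.

By Lemma~\ref{lem:basic}(c) and a union bound, it suffices to prove \eqref{eq:obs} at a fixed pair of grid points. By symmetry, assume $1-t\ge1-s$. If $\rho(1-t)\le\eta$, then $\eta_{s,t}\le3\eta$ and Lemma~\ref{lem:basic}(b) suffices. Otherwise $1-t\ge N^{-1}$ and $\eta_{s,t}\le3\rho(1-t)$. Let $\cV$ be the spectral subspace of $\Var_tB$ for the eigenvalues below $\theta(1-t)/2$. Here $\theta$ comes from Lemma~\ref{lem:frozen}, with $\delta$ to be chosen. Condition on a path of $W'$ for which $\dim\cV\le\delta N$.

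Fix a unit vector $v\in\cV$, and let $y=(Q_t^{-1}-M^{-1})v$. Then $\|y\|\le C$ and $P_s\Lambda v=v+P_sy$. The expectation of this vector over $W$ is
\[
 v+My=MQ_t^{-1}v,
\]
which has norm at least $c$. Its component in the direction of $MQ_t^{-1}v$ is a $CN^{-1/2}$-Lipschitz function of $W_s$. By Gaussian concentration, $\|\Lambda v\|\ge2c_1$ with probability at least $1-e^{-c_2N}$, where $c_1,c_2$ do not depend on $\delta$.

Since $\|\Lambda\|\le C$, it is enough to have this bound on a net of the unit sphere of $\cV$ with at most $C^{\delta N}$ points. Choose $\delta=\delta(K)$ so that $C^\delta\le e^{c_2/2}$. Then, with overwhelming probability, $\|\Lambda v\|\ge c_1\|v\|$ for all $v\in\cV$.

Now write any vector as $u=v+v'$, with $v\in\cV$ and $v'\perp\cV$. We have $c_1\|v\|\le\|\Lambda u\|+C\|v'\|$. By Lemma~\ref{lem:basic}(b), $-u^*(\Im\Lambda)u\ge c\,\eta_{s,t}\|v'\|^2$. These two bounds give the first inequality in \eqref{eq:obs}. The second follows in the same way, with $P_s^*,Q_t^*,M^*$ in place of $P_s,Q_t,M$.
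\end{proof}

\section{The maximum principle}\label{sec:max}

In this section we assume that, for a fixed $\gamma\in(0,1)$,
\begin{equation}\label{eq:range}
 N\eta\rho\ge N^\gamma .
\end{equation}
Fix $0<\eps\le\gamma/4$, and define
\[
 \ell=N^\eps,\qquad\psi=\psi_{s,t}=\frac1{N\eta_{s,t}},\qquad
 \lambda=\lambda_{s,t}=\frac\ell{N\rho}\log\frac{\eta_{0,0}}{\eta_{s,t}} .
\]
These parameters satisfy
\begin{equation}\label{eq:param}
 \partial_s\lambda=\partial_t\lambda=\ell\psi,\qquad0\le\lambda\le\frac{C\ell\log N}{N\rho},\qquad
 \frac{\ell^2\lambda}\eta=o(1),\qquad\ell^2\psi=o(\rho).
\end{equation}
We call $(s,t)$ \emph{controlled} if
\begin{equation}\label{eq:control}
 \|G_{s,t}\|\le\frac{C_1}{\eta_{s,t}},\qquad\tr G_{s,t}G_{s,t}^*\le\frac{C_1\rho}{\eta_{s,t}} .
\end{equation}
The constant $C_1$ is chosen so that \eqref{eq:control} follows from \eqref{eq:ward} and $\tr\Im G_{s,t}\le(K^3+1)\rho$.

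\subsection{The block equation}

For an $N\times N$ matrix $X$, write
\[
 \widehat X=\begin{pmatrix}X&0\\0&X^*\end{pmatrix},\qquad\off(X)=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}.
\]
We follow the two Hermitian matrices
\[
 \bX^A_{s,t}=\lambda\widehat G\widehat G^*+\off(G-P_s),\qquad
 \bX^B_{s,t}=\lambda\widehat G\widehat G^*+\off(G-Q_t).
\]
By \eqref{eq:boundary}, $\bX^A_{s,0}\ge0$ and $\bX^B_{0,t}\ge0$. An \emph{averaging map} is a map on $2N\times2N$ matrices of the form
\[
 \cL[\bY]=\sum_\beta\diag(k_\beta,k_\beta')\,\bY\,\diag(k_\beta,k_\beta')^*,
\]
where $(k_\beta)$ and $(k'_\beta)$ are $C$-diffuse. Such a map preserves positivity, and $\|\cL[\bY]\|\le C\|\bY\|$ by Lemma~\ref{lem:diffuse}(a). We use three of them. The first two are
\[
 \cS_s^A[\bY]=\sum_\alpha\widehat a_\alpha\bY\widehat a_\alpha^{\,*},\qquad
 \cS_t^B[\bY]=\sum_\alpha\widehat b_\alpha\bY\widehat b_\alpha^{\,*}.
\]
The third, $\cL_J$ for $\|J\|\le1$, has $k_{ij}=N^{-1/2}e_ie_j^*J$ and $k'_{ij}=N^{-1/2}e_ie_j^*$. The upper right block of $\cS_t^B[\bX^B]$ is $\Theta$. That of $\cL_J[\bX^A]$ is the scalar $\tr J(G-P_s)$.

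A lower bound on such a matrix controls its off-diagonal block. Indeed, let $(s,t)$ be controlled and $\bX\in\{\bX^A,\bX^B\}$. By Lemma~\ref{lem:diffuse}(a), the diagonal blocks of $\cL[\bX]$ have norm at most $C\lambda\rho/\eta_{s,t}\le C\ell\psi\log N$. Therefore
\begin{equation}\label{eq:offdiag}
 \cL[\bX]\ge-\ell^{1/2}\psi\quad\Longrightarrow\quad\big\|\cL[\bX]_{12}\big\|\le\ell^2\psi .
\end{equation}

\begin{lemma}[Block equation]\label{lem:block}
For fixed $s$,
\begin{equation}\label{eq:block}
 \de_t\bX^A=\widehat G\,\bT\,\widehat G^*\,\de t+\sum_\alpha\bF_\alpha\,\de W_\alpha',
\end{equation}
where
\begin{align*}
 \bT&=\cS_t^B[\bX^B]+\ell\psi+\lambda\big(\widehat\Theta\widehat G+\widehat G^*\widehat\Theta^*\big),\\
 \bF_\alpha&=-\off(Gb_\alpha G)-\lambda\big(\widehat G\,\widehat b_\alpha\widehat G\widehat G^*+\widehat G\widehat G^*\,\widehat b_\alpha^{\,*}\widehat G^*\big).
\end{align*}
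The symmetric equation holds for $\de_s\bX^B$ at fixed $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:ito}, the drift of $\off(G-P_s)$ is $\off(G\Theta G)=\widehat G\,\cS_t^B[\off(G-Q_t)]\,\widehat G^*$. Also $\de_t\widehat G=-\sum_\alpha\widehat G\,\widehat b_\alpha\widehat G\,\de W_\alpha'+\widehat G\widehat\Theta\widehat G\,\de t$. By the product rule, the drift of $\widehat G\widehat G^*$ is
\[
 \widehat G\big(\cS_t^B[\widehat G\widehat G^*]+\widehat\Theta\widehat G+\widehat G^*\widehat\Theta^*\big)\widehat G^* .
\]
Combine these and use $\partial_t\lambda=\ell\psi$.
\end{proof}

Let $\bN_{s,t}=\bX^A_{s,t}-\bX^A_{s,0}-\int_0^t\widehat G\bT\widehat G^*\,\de t'$. This is a version of the martingale part of \eqref{eq:block} that is jointly measurable in $s$.

\begin{lemma}[Martingale estimate]\label{lem:noise}
Fix $s$ and an averaging map $\cL$ that depends only on $W$. With overwhelming probability, the following holds for every $t$: if $(s,t')$ is controlled for all $t'\le t$, then
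\[
 \|\cL[\bN_{s,t}]\|\le\tfrac12\ell^{1/2}\psi_{s,t}.
\]
\end{lemma}

\begin{proof}
Condition on $W$, and stop when \eqref{eq:control} first fails. Each block of $\cL[\bF_\alpha]$ is a sum of at most two matrices of the form in Lemma~\ref{lem:diffuse}(b), with $Y,Z\in\{G,G^*,\lambda GG^*,\lambda G^*G\}$. Before the stopping time, $\lambda\|G\|\le1$ by \eqref{eq:param}. Hence
\[
 \Big\|\sum_\alpha\cL[\bF_\alpha]^2\Big\|\le v(t):=\frac{C\rho}{N^2\eta_{s,t}^3},\qquad\int_0^tv\le C\psi_{s,t}^2 .
\]
Let $\bY_t$ be the stopped martingale $\cL[\bN_{s,t}]$. For Hermitian $X,F$ and $u\in[0,1]$, we have $\Tr e^{uX}Fe^{(1-u)X}F\le\Tr e^XF^2$. By It\^o's formula, $\exp(-\frac{a^2}2\int_0^tv)\Tr e^{a\bY_t}$ is therefore a supermartingale for every real $a$. The maximal inequality gives
\[
 \P\Big(\sup_{t\le t_0}\|\bY_t\|\ge x\,\psi_{s,t_0}\Big)\le4Ne^{-cx^2}.
\]
Divide $[0,1]$ into $O(\log N)$ intervals on each of which $\psi_{s,t}$ varies by at most a factor $2$. Apply the bound at their right endpoints, with $x=\ell^{1/2}/4$.
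\end{proof}

\subsection{Propagation of positivity}

\begin{proposition}[Averaged law]\label{prop:max}
Assume \eqref{eq:range}, and let $J$ depend only on $W$, with $\|J\|\le1$. With overwhelming probability,
\[
 |\tr J(G_{1,1}-R_A)|\le\frac{\ell^2}{N\eta},
\]
and $\|\Theta_{1,t}\|\le\ell^2\psi_{1,t}$ for all $t$ outside a set of Lebesgue measure at most $h$.
\end{proposition}

\begin{proof}
Call $s$ \emph{good} if the conclusion of Lemma~\ref{lem:noise} holds for $s$ and $\cL=\cS_s^A$. Define good $t$ symmetrically, using $\cS_t^B$ and the martingale part of $\de_s\bX^B$. By Fubini's theorem and Markov's inequality, with overwhelming probability the times that are not good have measure at most $h$ on each axis. We also assume the events of Lemma~\ref{lem:basic}(c) and Proposition~\ref{prop:ward}. Finally, we assume the conclusion of Lemma~\ref{lem:noise} for $\cL_1$ and $\cL_J$ at every grid point $s$. The rest of the proof is deterministic.

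We prove by induction on $\sigma=0,h,2h,\ldots,2$ that the following hold whenever $s+t\le\sigma$:
\begin{enumerate}[label=(\roman*)]
\item $(s,t)$ is controlled;
\item $\cS_s^A[\bX^A_{s,t}]\ge-\ell^{1/2}\psi$ if $s$ is good, and $\cS_t^B[\bX^B_{s,t}]\ge-\ell^{1/2}\psi$ if $t$ is good;
\item $|\tr(G_{s,t}-P_s)|\le\ell^2\psi$ and $|\tr J(G_{s,t}-P_s)|\le\ell^2\psi$ if $s$ is a grid point.
\end{enumerate}
For $\sigma=0$, we have $G=M$ and $\bX^A=\bX^B=0$, so the claims hold. Assume them at level $\sigma$, and let $s+t\le\sigma+h$.

There is a point $(s',t')$ within $2h$ of $(s,t)$ in each coordinate, with $s'$ a grid point and $s'+t'\le\sigma$. By (iii) at that point, Lemma~\ref{lem:basic} and \eqref{eq:param}, we get $\tr\Im G_{s,t}\le(K^3+1)\rho$. This proves (i) at level $\sigma+h$.

Next, consider the drift in \eqref{eq:block} at $(s,t')$, where $t'\le t-h$ is good. The induction hypothesis gives $\cS^B_{t'}[\bX^B]\ge-\ell^{1/2}\psi$. By \eqref{eq:offdiag}, $\|\Theta\|\le\ell^2\psi$. Using \eqref{eq:param}, we obtain
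\[
 \bT\ge\Big(\ell-\ell^{1/2}-\frac{2\ell^2\lambda}\eta\Big)\psi\ge0 .
\]
The other times $t'\le t$ have measure at most $2h$. At those times the drift has norm at most $CN^4$, since $\|G\|\le N$. Because $\bX^A_{s,0}\ge0$, integration gives
\[
 \bX^A_{s,t}\ge\bN_{s,t}-N^{-90}.
\]
Apply $\cL=\cS_s^A$ if $s$ is good, or $\cL\in\{\cL_1,\cL_J\}$ if $s$ is a grid point. By (i), the martingale estimate is available, and so
\[
 \cL[\bX^A_{s,t}]\ge-\tfrac12\ell^{1/2}\psi-CN^{-90}\ge-\ell^{1/2}\psi .
\]
This proves the first half of (ii), and (iii) follows from \eqref{eq:offdiag}. The second half of (ii) follows by exchanging the roles of $A$ and $B$. The induction is complete.

The proposition now follows from (iii) at $(1,1)$, and from (ii) and \eqref{eq:offdiag} at $(1,t)$ for good $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We allow $x,y,J$ to be arbitrary measurable functions of $W$.

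\subsection*{Step 1: the range $N\eta\rho\ge N^\gamma$}
Since $\eps$ is arbitrary, Proposition~\ref{prop:max} gives the averaged bound in \eqref{eq:mainA}. For the anisotropic bound, we move along the line $s=1$, starting from $G_{1,0}=R_A$. Let $C_2$ be a large constant. Let $t_*$ be the first time at which
\begin{equation}\label{eq:stop}
 \max_{v\in\{x,y\}}\big(\|G_{1,t}v\|^2+\|G_{1,t}^*v\|^2\big)\ge\frac{C_2\rho}{\eta_{1,t}},
\end{equation}
with $t_*=1$ if there is no such time.

Let $v,v'\in\{x,y\}$, and apply \eqref{eq:ito} to $v^*G_{1,t}v'$ up to time $t_*$. By \eqref{eq:dual}, the quadratic variation of the martingale part is at most
\[
 \frac CN\int_0^{t_*}\|G^*v\|^2\|Gv'\|^2\,\de t\le\frac CN\int_0^1\frac{\rho^2}{\eta_{1,t}^2}\,\de t\le\frac{C\rho}{N\eta}.
\]
By Proposition~\ref{prop:max}, with overwhelming probability the drift contributes at most
\[
 \int_0^{t_*}\|G^*v\|\,\|\Theta\|\,\|Gv'\|\,\de t\le C\int_0^1\frac{\ell^2\rho}{N\eta_{1,t}^2}\,\de t+CN^3h\le\frac{C\ell^2}{N\eta}.
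\]
The exponential martingale inequality then gives, with overwhelming probability,
\begin{equation}\label{eq:iso}
 \sup_{t\le t_*}|v^*(G_{1,t}-R_A)v'|\le\ell\sqrt{\frac\rho{N\eta}}+\frac{C\ell^2}{N\eta}.
\end{equation}
By \eqref{eq:range}, the right side is $o(\rho)$. Hence $v^*(\Im G_{1,t_*})v\le(K^3+1)\rho$ for $v\in\{x,y\}$. If $C_2$ is large enough, Proposition~\ref{prop:ward} shows that \eqref{eq:stop} is false at $t_*$. By continuity, $t_*=1$. So \eqref{eq:iso} proves the anisotropic bound in \eqref{eq:mainA}.

\subsection*{Step 2: the rest of the domain}
Let $z=E+i\eta\in\bD$ satisfy $N\eta\rho(z)<N^\gamma$. Since $\rho(E+i)\ge K^{-1}$, there is $z'=E+i\eta'\in\bD$ with $\eta'>\eta$ and $N\eta'\rho(z')=N^\gamma$. Every analytic function $f$ on $\C^+$ with $\Im f\ge0$ satisfies, by its Nevanlinna representation,
\[
 |f(z)-f(z')|\le\frac{\eta'}\eta\Im f(z').
\]
Apply this to $x^*Gx$ and $x^*R_Ax$, and to $\tr JG$ and $\tr JR_A$ for $J\ge0$. By Step~1 and Lemma~\ref{lem:basic}(a), each of these functions has $\Im f(z')\prec\rho(z')$. Therefore $|f(z)-f(z')|\prec N^\gamma/(N\eta)$.

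The ratio $\rho/\eta$ decreases in $\eta$, so $\Psi(z')\le\Psi(z)$. Step~1 at $z'$ now gives \eqref{eq:mainA} at $z$, up to a factor $N^\gamma$, for $x=y$ and $J\ge0$. Polarization and linearity extend this to all $x,y,J$. Since $\gamma$ is arbitrary, \eqref{eq:mainA} holds on $\bD$. The statement for $B$ is symmetric.

\subsection*{Step 3: the deterministic equivalent}
Let $x,y,J$ be deterministic. As functions of $W_1$, the quantities $x^*R_Ay$ and $\tr JR_A$ have Lipschitz constants at most $CN^{-1/2}$ and $CN^{-1}$. Since $\E R_A=M$, Gaussian concentration gives
\[
 |x^*(R_A-M)y|\prec N^{-1/2}\le C\Psi,\qquad|\tr J(R_A-M)|\prec N^{-1}\le\frac1{N\eta}.
\]
Here we used $\eta\le K\rho$ and $\eta\le1$. Together with \eqref{eq:mainA}, this proves \eqref{eq:mainM}. \qed

\end{document}
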